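\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\Y}{\mathcal Y}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\h}{\mathcal H}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{The classical limit of solitons for fractional magnetic NLS equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the semiclassical motion of solitons of the fractional magnetic Schr\"odinger equation with $s\in(\frac12,1)$ and a mass-subcritical power. The limit is a charged particle whose kinetic energy is not $|P|^{2s}$, but the least energy of a wave with momentum $P$. In particular, the fractional Newton law proposed by Secchi and Squassina fails. In a purely magnetic field we treat all velocities, with no uniqueness or spectral assumption. With an electric potential we obtain an error $O(\e)$ on an open set of momenta. This set contains all small momenta; for powers $p\ge2$ it also contains all large ones, and every momentum if $s$ is close to $1$.
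\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the behaviour, as $\e\to0$, of solutions $\psi:[0,\infty)\times\R^N\to\mathbb C$ of
\begin{equation}\label{P}
i\e\partial_t\psi=\e^{2s}(-\Delta)^s_{A/\e}\psi+V(x)\psi-g|\psi|^{p-1}\psi,
\end{equation}
where $N\ge2$, $s\in(\frac12,1)$, $g>0$ and $1<p<1+\frac{4s}N$. The potentials satisfy:
\begin{itemize}
\item[$(A)$] $A\in C^3(\R^N,\R^N)$ has bounded derivatives of orders $1,2,3$;
\item[$(V)$] $V\in C^3(\R^N,\R)$ is bounded, together with its derivatives up to order $3$.
\end{itemize}
The magnetic field is the matrix $B_{jk}=\partial_jA_k-\partial_kA_j$. Constant fields are allowed. The fractional magnetic Laplacian \cite{DS,I} is
\[
(-\Delta)^s_Au(x)={\rm p.v.}\int_{\R^N}K(x-y)\Big(u(x)-e^{i(x-y)\cdot A(\frac{x+y}2)}u(y)\Big)dy,
\qquad K(z)=\frac{C(N,s)}{|z|^{N+2s}},
\]
normalized to be the Weyl quantization of $|\xi-A(x)|^{2s}$. The range $s>\frac12$ is that of Laskin's fractional quantum mechanics \cite{La}.

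The standing waves of \eqref{P} have a large literature, motivated by the passage from quantum to classical mechanics. Ambrosio and d'Avenia \cite{AD} constructed them under a global condition on $V$. Ambrosio \cite{A} showed that a local well of $V$ carries concentrating standing waves, whose number is bounded below by the category of the set of minima. For $A=0$ see \cite{CG,DDW,FMV}. These results describe a particle at rest. Such a particle feels no Lorentz force, so they do not tell us which classical mechanics arises in the limit, or how $B$ enters it.

For $s=1$ the answer is known. Solitons follow Newton's equation, by the work of Bronski and Jerrard \cite{BJ}, Fr\"ohlich, Gustafson, Jonsson and Sigal \cite{FGJS} and Keraani \cite{Ke}; see also \cite{AC,HZ}. Selvitella \cite{Se} and Squassina \cite{Sq} included the Lorentz force. These works rely on Galilean invariance, which makes velocity proportional to momentum and the shape of a soliton independent of its speed.

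Both properties are lost when $s<1$. For $A=0$, Secchi and Squassina \cite{SS} proposed, in a different normalization, the law
\begin{equation}\label{naive}
\dot q=2s|P|^{2s-2}P,\qquad \dot P=-\nabla V(q).
\end{equation}
They obtained partial results, with remainders that are not shown to vanish for fixed $s<1$. To our knowledge, the motion of the solitons of \eqref{P} has not been determined for any such $s$, even without magnetic field. The closest result is due to Fr\"ohlich, Jonsson and Lenzmann \cite{FJL}. They treated slow solitons of the boson star equation, which has the smooth symbol $\sqrt{|\xi|^2+m^2}$, without magnetic field and under a spectral hypothesis.

To state the results, let $D=-i\nabla$, $\langle u,w\rangle=\Re\int\bar uw$, $f(u)=g|u|^{p-1}u$ and $F(u)=\frac g{p+1}|u|^{p+1}$. The free energy and momentum are
\[
\E_0(u)=\||D|^su\|_2^2-2\int F(u),\qquad \PP_0(u)=\langle u,Du\rangle .
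\]
For $v,P\in\R^N$ we set
\[
\Lambda(v)=\inf_{\|u\|_2=1}\big(\E_0(u)-v\cdot\PP_0(u)\big),\qquad
E(P)=\inf\{\E_0(u):\|u\|_2=1,\ \PP_0(u)=P\}.
\]
For every $v$, the infimum $\Lambda(v)$ is attained, and the minimizers are travelling waves with velocity $v$:
\begin{equation}\label{TW}
(|D|^{2s}-v\cdot D+\omega)Q=f(Q).
\end{equation}
Let $\mathcal M_v$ be the set of minimizers $Q$ for which $y\mapsto\int_{|x-y|<1}|Q|^2$ is maximal at $y=0$. It is compact in $H^s$ (Lemma \ref{cc}).

With $A_\e(x)=A(\e x)$ and $V_\e(x)=V(\e x)$, the function $u(t,x)=\psi(t,\e x)$ solves
\begin{equation}\label{R}
i\e\partial_tu=(-\Delta)^s_{A_\e}u+V_\e u-f(u).
\end{equation}
The energy norm is $\|u\|_\e^2=\langle u,(-\Delta)^s_{A_\e}u\rangle+\|u\|_2^2$. A profile $\phi$ is placed at the point $q$ by
\[
\T_q\phi(x)=e^{iA(q)\cdot(x-q/\e)}\phi(x-q/\e).
\]
By a \emph{solution} of \eqref{R} we mean any weak solution obtained by truncating $f$ at large values and passing to the limit (Lemma \ref{exist}). Every datum of finite energy has a global solution, and bounded solutions are of this kind.

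The first result is the Lorentz law at an arbitrary speed.

\begin{thm}\label{T1}
Assume $(A)$ and $V=0$. Let $q_0\in\R^N$, $v_0\ne0$ and $Q\in\mathcal M_{v_0}$. Then $\PP_0(Q)=mv_0$ for some $m>0$. Let $q_c$ solve
\[
m\ddot q_c=B(q_c)\dot q_c,\qquad q_c(0)=q_0,\quad\dot q_c(0)=v_0 .
\]
If $u_\e$ are solutions of \eqref{R} with $\|u_\e(0)\|_2=1$ and $\|u_\e(0)-\T_{q_0}Q\|_\e\to0$, then for every $T>0$
\[
\lim_{\e\to0}\ \sup_{0\le t\le T}\ \inf_{q\in\R^N,\ Q'\in\mathcal M_{\dot q_c(t)}}
\Big(|q-q_c(t)|+\|u_\e(t)-\T_qQ'\|_2\Big)=0 .
\]
\end{thm}

An electric field changes the speed of the soliton, and hence its shape. To follow this change we need a branch of travelling waves. Let $\LL=|D|^{2s}-v\cdot D+\omega-f'(Q)$ be the real-linear linearization of \eqref{TW}. We call $v$ \emph{regular} if:
\begin{itemize}
\item[$(R_1)$] the minimizer $Q$ for $\Lambda(v)$ is unique up to phase and translation;
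\item[$(R_2)$] if $h\in H^s$, $\mu\in\R$, $\LL h=\mu Q$ and $\langle h,Q\rangle=0$, then $h\in{\rm span}_\R\{iQ,\partial_1Q,\dots,\partial_NQ\}$;
\item[$(R_3)$] either $p\ge2$, or $|Q(x)|\ge c(1+|x|)^{-N-2s}$ for some $c>0$.
\end{itemize}
Let $\mathcal R$ be the set of the momenta $P=\PP_0(Q)$ of regular velocities. We shall see that $\mathcal R$ is open, $E\in C^{2,1}_{loc}(\mathcal R)$ and $v=\nabla E(P)$. We denote by $Q_P$ the corresponding minimizer with $Q_P(-x)=\overline{Q_P(x)}$, which is unique up to sign.

\begin{thm}\label{T2}
Assume $(A)$ and $(V)$. Let $0<T\le\infty$, and let $(q_c,P_c)$ be a solution on $[0,T)$ of
\begin{equation}\label{law}
\dot q=\nabla E(P),\qquad\dot P=-\nabla V(q)+B(q)\dot q,
\end{equation}
such that $P_c(t)$ stays in a compact subset of $\mathcal R$. Then there is $C>0$ such that, for small $\e$, every solution of \eqref{R} with datum $\T_{q_c(0)}Q_{P_c(0)}$ satisfies
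\[
\min_{\theta\in\R}\big\|u(t)-e^{i\theta}\T_{q_c(t)}Q_{P_c(t)}\big\|_\e\le C\e\,e^{Ct}\qquad\mbox{for all }t\in[0,T).
\]
\end{thm}

Thus the classical Hamiltonian is $E(\xi-A(q))+V(q)$, and it governs the soliton up to times of order $|\log\e|$. The next result describes $\mathcal R$ and $E$.

\begin{thm}\label{T3}
\begin{itemize}
\item[$(i)$] $\mathcal R$ contains a neighbourhood of $0$, and
$E(P)=E(0)+\frac{|P|^2}{2m_0}+O(|P|^3)$ with $m_0\in(0,\infty)$.
\item[$(ii)$] If $p\ge2$, then $\mathcal R$ contains the complement of a ball, and
$\nabla E(P)=(2s+o(1))|P|^{2s-2}P$ as $|P|\to\infty$.
\item[$(iii)$] If $2\le p<1+\frac4N$, there is $s_*<1$ such that $\mathcal R=\R^N$ for all $s\in(s_*,1)$.
\end{itemize}
\end{thm}

\begin{cor}\label{C1}
Assume $(A)$ and $(V)$, and let $q_0,P_0\in\R^N$.
\begin{itemize}
\item[$(a)$] Theorem \ref{T2} applies with $T=\infty$ to the trajectory starting at $(q_0,P_0)$ if $g$ is large enough. In the case of Theorem \ref{T3}-$(iii)$ this holds for every $g>0$.
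\item[$(b)$] Let $A=0$, $P_0=0$ and $\nabla V(q_0)\ne0$. For all admissible $N,s,p,g$, the soliton does not follow \eqref{naive}: its limiting displacement is of order $t^2$ as $t\to0$, whereas \eqref{naive} gives $t^{2s}$.
\end{itemize}
\end{cor}

We now describe the proofs. Let $\delta$ be the excess of the energy of $u$ over that of a travelling wave with the same momentum. Energy estimates bound the error in the velocity only by a power of $\delta$ smaller than one, and then Gronwall's lemma gives nothing.

For Theorem \ref{T1} we replace Galilean invariance by isotropy. The magnetic force changes $|P|$ only through $P\wedge\dot q$. This quantity is, up to $O(\delta)$, the derivative of the angular momentum about the centre of the soliton, as in the classical Mathisson--Papapetrou equations for a spinning body. What remains is the energy far from the soliton, and we show that it is $O(\delta)$ without any nondegeneracy.

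For Theorem \ref{T2} we combine symplectic modulation, as in \cite{FGJS,FJL,W}, with the control of the mass distribution used in \cite{BJ,Ke}. Here the symbol is singular, the profiles decay only polynomially, and the operator is not covariant under general changes of gauge. We therefore work directly with a two-point current. The symmetry of $Q_P$ cancels the terms of order $\e$ that would spoil the estimate. Travelling waves for fractional NLS equations were constructed in \cite{HS}. Their comparison with NLS solitons, which we use for Theorem \ref{T3}-$(ii)$, appears for $N=1$ in \cite{NR}.

Section 2 contains the estimates for the magnetic operator. In Section 3 we construct solutions and derive the balance laws. Section 4 studies the travelling waves and proves Theorem \ref{T3}. Theorems \ref{T1} and \ref{T2} are proved in Sections 5 and 6.

\section{Preliminaries}

We write $z=x-y$, $x_*=\frac{x+y}2$, $R=1+|x|+|y|$ and $(u,w)=\int\bar uw$. The parameter $\e$ is always small. Since $\frac12<s<1$,
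\begin{equation}\label{Kint}
\int K(z)\min\{\lambda|z|,\lambda^2|z|^2\}\,dz=C\lambda^{2s}\qquad(\lambda>0).
\end{equation}
For a real antisymmetric function $\Theta(x,y)$ we define
\[
\Delta_\Theta u=u(x)-e^{i\Theta}u(y),\qquad [u]^2_\Theta=\frac12\iint K|\Delta_\Theta u|^2,\qquad
J_\Theta[u]=K(z)\,\Im\big(u(x)e^{-i\Theta}\overline{u(y)}\big),
\]
and $\|u\|_\Theta^2=[u]_\Theta^2+\|u\|_2^2$. We call $J_\Theta[u]$ the current. If $\Theta=z\cdot a(x_*)$ for a Lipschitz vector field $a$, we use the subscript $a$. The space $\h_a=\{u:\|u\|_a<\infty\}$ is the form domain of $H_a=(-\Delta)^s_a$. The set $C_c^\infty$ is dense in it, and $[|u|]_0\le[u]_a$; see \cite{AD,DS}. Hence the Sobolev embeddings hold with constants independent of $a$. As
\[
\alpha:=\tfrac N2(p-1)<2s,
\]
the Gagliardo--Nirenberg inequality gives, for each $\tau>0$,
\begin{equation}\label{GN}
\int|u|^{p+1}\le\tau\|u\|_a^2+C_\tau\|u\|_2^2\qquad\mbox{if }\|u\|_2\le1 .
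\end{equation}

\begin{lem}\label{cur}
We have $\iint|z||J_\Theta[u]|\le C\|u\|_2\|u\|_\Theta$. If $b$ is real and antisymmetric, and $|b|\le\lambda|z|$ on $({\rm supp}\,u)^2$, then
\[
\Big|[u]^2_{\Theta+b}-[u]^2_\Theta+\iint bJ_\Theta[u]\Big|\le C\lambda^{2s}\|u\|_2^2 .
\]
\end{lem}
\begin{proof}
For $|z|<1$ use $|J_\Theta[u]|\le K|u(x)||\Delta_\Theta u|$ and the Cauchy--Schwarz inequality. For $|z|>1$ use Young's inequality. In the second claim, the expression inside the modulus equals
$\iint K\,\Re\big((1-e^{ib}+ib)\overline{u(x)}e^{i\Theta}u(y)\big)$.
Since $|1-e^{ib}+ib|\le C\min\{|b|,b^2\}$, we conclude by \eqref{Kint}.
\end{proof}

Let $\ell=\e^{-1/2}$, and consider a grid of cubes of side $\ell$ with centres $x_k$. We call \emph{layer} the $\sqrt\ell$-neighbourhood of their faces. Choose smooth $\chi_k\ge0$ with $\sum\chi_k^2=1$ and $|\nabla\chi_k|\le C\ell^{-1/2}$, each supported in the $\sqrt\ell$-neighbourhood of its cube. For $X\in C^1_b(\R^N,\R^N)$ put
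\[
u^{(k)}=e^{-ia(x_k)\cdot x}\chi_ku,\qquad \PP^X_a(u)=\langle u,X(\e x)\cdot(D-a)u\rangle,\qquad\PP_a(u)=\langle u,(D-a)u\rangle .
\]

\begin{lem}\label{loc}
If $|\nabla a|\le C\e$, then $\PP_a^X$ extends continuously to $\h_a$, and
\begin{gather*}
\Big|[u]_a^2-\sum_k[u^{(k)}]_0^2\Big|\le C\e^{1/4}\|u\|_a^2,\\
\Big|\PP_a^X(u)-\sum_kX(\e x_k)\cdot\PP_0(u^{(k)})\Big|\le C\e^{1/2}\|X\|_{C^1}\|u\|_a^2 .
\end{gather*}
In particular, $\|u\|_a^2\asymp\sum\|u^{(k)}\|^2_{H^s}$ and $\|u\|_a\le C(\|u\|_2+\|(D-a)u\|_2)$.
\end{lem}
\begin{proof}
We have the IMS identity
\[
\sum_k|\Delta_a(\chi_ku)|^2-|\Delta_au|^2=\sum_k(\chi_k(x)-\chi_k(y))^2\,\Re\big(\overline{u(x)}e^{i\Theta}u(y)\big).
\]
It gives $\sum[\chi_ku]_a^2=[u]_a^2+O(\ell^{-s}\|u\|_2^2)$. Lemma \ref{cur} with $\lambda=C\e\ell$ allows us to replace $a$ by $a(x_k)$ in the $k$-th term. This proves the first estimate.

Next, $\PP^X_a(u)=\sum\PP_a^X(\chi_ku)$. Near ${\rm supp}\,\chi_k$, the functions $a-a(x_k)$ and $X(\e\cdot)-X(\e x_k)$ are $O(\e^{1/2})$ in $W^{1,\infty}$. The second estimate follows from $|\langle\varphi w,Dw\rangle|\le C\|\varphi\|_{W^{1,\infty}}\|w\|^2_{H^{1/2}}$.
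\end{proof}

Let $\rho(x)=(1+|x|)^{-N-2s}$. Let $\Y$ be the Banach space of continuous functions with $\sup|\zeta|/\rho<\infty$, and let $\Y^1=\{\zeta\in\Y:\nabla\zeta\in\Y\}$. We set $Su(x)=\overline{u(-x)}$ and call $u$ \emph{symmetric} if $Su=u$. Since $N+4s>4$,
\begin{equation}\label{mom}
(1+|x|)^2\rho\in L^2,\qquad\iint_{|z|>1}KR^4\rho(x)\rho(y)<\infty,\qquad\int_{|z|>1}K|z|R\rho(y)\,dy\in L^2(dx).
\end{equation}
The second property follows from the first and from $\rho*\rho\le C\rho$. The third follows from $R\le2(1+|y|+|z|)$ and Young's inequality.

\begin{lem}\label{exp}
Let $a(x)=A(q+\e x)-A(q)$. Let $\varphi$ be a real function with $\varphi(0)=0$ and with bounded first and second derivatives. The following estimates hold uniformly in $q$, for $\zeta,\zeta'$ in a bounded subset of $\Y^1$.
\begin{itemize}
\item[$(i)$] $\|(H_a-H_0)\zeta\|_2+\|\varphi(\e\cdot)\zeta\|_2\le C\e$.
\item[$(ii)$] If $\zeta,\zeta'$ are symmetric, then $|\langle\zeta',(H_a-H_0)\zeta\rangle|+|\langle\zeta',\varphi(\e\cdot)\zeta\rangle|\le C\e^2$.
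\item[$(iii)$] Let $\zeta$ be symmetric. Suppose that, for some constant matrix $G$,
\[
|b|\le C|z|\min\{1,\e R\},\qquad|b-\e z\cdot Gx_*|\le C\e^2|z|R^2 .
\]
Then $|\iint bJ_a[\zeta+w]|\le C(\e^2+\|w\|_a^2)$ for all $w\in\h_a$.
\end{itemize}
\end{lem}
\begin{proof}
The claims on $\varphi$ follow from Taylor's formula, since $\Re(\bar\zeta'\zeta)$ is even in $(ii)$. For the others, note that $\Theta=z\cdot a(x_*)$ satisfies $|\Theta|\le C\e|z|R$, and
\[
(H_a-H_0)\zeta(x)={\rm p.v.}\int K(z)(1-e^{i\Theta})\zeta(y)\,dy .
\]
For $|z|<1$ we have
\[
(1-e^{i\Theta})\zeta(y)=-iz\cdot a(x)\zeta(x)+O(\e|z|^2R^2\rho(x)).
\]
The first term is odd in $z$, so $(i)$ follows from \eqref{mom}.

Let $\check a(x)=a(-x)$. Then $SH_aS=H_{\check a}$, so in $(ii)$ we may replace $H_a$ by $\frac12(H_a+H_{\check a})$. Now $a+\check a=O(\e^2|x|^2)$ and $\nabla(a+\check a)=O(\e^2|x|)$. Therefore
$(2-e^{iz\cdot a(x_*)}-e^{iz\cdot\check a(x_*)})\zeta(y)$
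is $O(\e^2R^4\rho(y))$ for $|z|>1$. For $|z|<1$ it is a term odd in $z$ plus $O(\e^2|z|^2R^2\rho(x))$. By \eqref{mom}, this gives $(ii)$.

In $(iii)$, the term quadratic in $w$ is bounded by Lemma \ref{cur}. For $|z|<1$, the mixed term of the current is at most $K(|\zeta(x)||\Delta_aw|+|w(x)||\Delta_a\zeta|)$, and $|\Delta_a\zeta|\le C|z|R\rho(x)$. For $|z|>1$, it is at most $CK(\rho(x)|w(y)|+\rho(y)|w(x)|)$. By \eqref{mom}, it contributes $O(\e\|w\|_a)$. Finally,
\[
|J_a[\zeta]-J_0[\zeta]|\le C\e K|z|R\rho(x)\rho(y),\qquad|J_0[\zeta]|\le CK\min\{1,|z|\}\rho(x)\rho(y).
\]
Hence $\iint bJ_a[\zeta]=\e\iint(z\cdot Gx_*)J_0[\zeta]+O(\e^2)$. The last integral vanishes, because the map $(x,y)\mapsto(-y,-x)$ preserves $z$ and $J_0[\zeta]$ and reverses $x_*$.
\end{proof}

\section{The Cauchy problem and the modified problem}

When $a=A_\e$ we omit the subscript and write $H,\h,\Delta u,J,\PP^X,\PP$. The energy and the total current are
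\[
\E(u)=[u]_{A_\e}^2+\int V_\e|u|^2-2\int F(u),\qquad\J(u)=\iint z\,J[u].
\]
The \emph{modified problem} is \eqref{R} with $f$ replaced by $f_n(u)=g\min\{|u|,n\}^{p-1}u$. This function is globally Lipschitz, and its primitive satisfies $0\le F_n\le F$. By \cite[Theorem 3.3.1]{C}, for $u_0\in\h$ the modified problem has a unique solution $u_n\in C(\R;L^2)$. It belongs to $C(\R;\h)\cap C^1(\R;\h^*)$ and conserves the mass and the modified energy. Since $F_n\uparrow F$, for all large $n$ we have
\begin{equation}\label{en}
\|u_n(t)\|_2=\|u_0\|_2,\qquad\E(u_n(t))\le\E(u_0)+\e^2 .
\end{equation}
By the Gagliardo--Nirenberg inequality, $\|u_n(t)\|_\e$ is then bounded in terms of $\|u_0\|_\e$ alone.

\begin{lem}\label{exist}
Along a subsequence, $u_n(t)\rightharpoonup u(t)$ in $\h$ for all $t\ge0$. Every such limit satisfies \eqref{R} in $\h^*$. If \eqref{R} has a weak solution in $C([0,T];L^2)\cap L^\infty([0,T]\times\R^N)$ with datum $u_0$, then it equals $u$ on $[0,T]$.
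\end{lem}
\begin{proof}
The functions $u_n$ are bounded in $\h$ and equi-Lipschitz with values in $\h^*$. This gives the subsequence. By local compactness in $L^{p+1}$, $f_n(u_n)\to f(u)$ in distributions. A bounded weak solution solves the modified problem for large $n$, so it equals $u_n$.
\end{proof}

These limits are the solutions meant in the Introduction. The quantities estimated in Theorems \ref{T1} and \ref{T2} are weakly lower semicontinuous in $u(t)$. It is therefore enough to prove both theorems for the modified problem, uniformly in $n$. \emph{From now on $u=u_n$, where $n\ge1/\e$ and \eqref{en} holds.}

Define $\beta=(\beta_1,\dots,\beta_N)$ and $b_X$ by
\[
\beta_j(x,y)=\frac{A_j(\e x_*)-A_j(\e x)}\e+\frac12z\cdot\partial_jA(\e x_*),\qquad
b_X=X(\e x)\cdot\beta(x,y)-X(\e y)\cdot\beta(y,x).
\]
Then $|\beta|\le C|z|$. For the constant field $X=e_j$ we get
\begin{equation}\label{bj}
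b_{e_j}=z\cdot\partial_jA(\e x_*)-\e^{-1}\big(A_j(\e x)-A_j(\e y)\big).
\end{equation}

\begin{lem}\label{bal}
Let $\varphi\in C_b^1$.Let $X$ be constant, or smooth, compactly supported and divergence free. Then
\begin{align}
\frac d{dt}\int\varphi(\e x)|u|^2&=\iint\frac{\varphi(\e x)-\varphi(\e y)}\e\,J[u],\label{mass}\\
\frac d{dt}\PP^X(u)&=\frac{N+2s}2\iint\frac{(X(\e x)-X(\e y))\cdot z}{\e|z|^2}K|\Delta u|^2\nonumber\\
&\qquad+\iint b_XJ[u]-\int(X\cdot\nabla V)(\e x)|u|^2.\label{momentum}
\end{align}
\end{lem}
\begin{proof}
The left side of \eqref{mass} is $2\e^{-1}\Im(\varphi(\e\cdot)u,Hu)$. Expanding the form gives the right side.

In the proof of \eqref{momentum}, constants may depend on $\e$, $n$ and $X$. Let $\Phi_h$ be the flow of $X(\e\cdot)$. Put $\pi(x)=(X\cdot A)(\e x)$ and $U_hu=e^{-ih\pi}u\circ\Phi_h$. The operator $U_h$ is unitary, and $H^h=U_hHU_h^{-1}$ has the quadratic form
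\[
\frac12\iint K(\Phi_hx-\Phi_hy)|\Delta_{\Theta^h}u|^2,\qquad\Theta^h=\Theta(\Phi_hx,\Phi_hy)-h(\pi(x)-\pi(y)),
\]
where $\Theta=z\cdot A_\e(x_*)$. We have $|\Theta^h-\Theta|\le C|h||z|$ and $\partial_h\Theta^h|_{h=0}=\e b_X$. By Lemma \ref{cur}, the forms $(H-H^h)/(\e h)$ are uniformly bounded on $\h$. As $h\to0$, their values at $u$ converge to the two double integrals in \eqref{momentum}. It also follows that $\|U_hu\|_\e\to\|u\|_\e$, so $U_hu\to u$ in $\h$.

Localizing as in Lemma \ref{loc}, and interpolating between $L^2$ and $H^{\pm1}$, we obtain
\[
\|U_hu-u\|_2\le C|h|^s\|u\|_\e,\qquad|\Im(u,U_hu)|\le C|h|\|u\|_\e^2 .
\]
By density, $h^{-1}\Im(u,U_hu)\to\PP^X(u)$. With $u^h=U_hu$, the equation gives
\[
\e\frac d{dt}\Im(u,u^h)=\langle u,(H-H^h+V_\e-V_\e\circ\Phi_h)u^h\rangle+\langle u,f_n(u^h)\rangle-\langle f_n(u),u^h\rangle .
\]
Since $|u^h|$ and $|u|$ are equimeasurable, the last two terms equal
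\[
-\langle f_n(u^h)+f_n(u),u^h-u\rangle=-2\int\big(F_n(u^h)-F_n(u)\big)+O(\|u^h-u\|_2^2)=O(|h|^{2s}).
\]
We integrate in time, divide by $\e h$ and let $h\to0$. As $2s>1$, this yields \eqref{momentum}.
\end{proof}

\section{The limiting problem}

Fix $s_0\in(\frac12,s]$ with $\alpha<2s_0$. We consider continuous symbols $\sigma$ such that
\begin{equation}\label{symb}
c\min\{|\eta|^2,|\eta|^{2s_0}\}\le\sigma(\eta)\le C\max\{|\eta|^2,|\eta|^{2s_0}\},
\end{equation}
and we set $\I_\sigma(u)=\langle u,\sigma(D)u\rangle-2\int F(u)$ and $I(\sigma)=\inf_{\|u\|_2=1}\I_\sigma(u)$.

\begin{lem}\label{cc}
We have $-\infty<I(\sigma)<0$ and
\begin{equation}\label{sub}
\I_\sigma(u)\ge\|u\|_2^{p+1}I(\sigma)\qquad\mbox{if }\|u\|_2\le1 .
\end{equation}
Up to translations, minimizing sequences are relatively compact in the form domain. A minimizer solves $(\sigma(D)+\omega')Q=f(Q)$ with $\omega'=-I(\sigma)+(p-1)\int F(Q)>0$.
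\end{lem}
\begin{proof}
This is Lions' concentration-compactness argument \cite{Li}. The Gagliardo--Nirenberg inequality in $H^{s_0}$ bounds $I(\sigma)$ below and bounds minimizing sequences. For a Schwartz function $u$ and small $\lambda$, we have $\I_\sigma(\lambda^{N/2}u(\lambda\cdot))\le C\lambda^{2s_0}-c\lambda^\alpha<0$. Inequality \eqref{sub} follows from $\sigma\ge0$ by normalizing $u$.

As $I(\sigma)<0$, a minimizing sequence does not tend to zero in $L^{p+1}$. After translations it therefore has a weak limit of mass $\mu>0$. The Brezis--Lieb lemma and \eqref{sub} give $\mu^{\frac{p+1}2}+(1-\mu)^{\frac{p+1}2}\ge1$. Hence $\mu=1$ and the convergence is strong. Testing the equation with $Q$ gives $\omega'$.
\end{proof}

The function $|\xi|^{2s}-v\cdot\xi$ attains its minimum $\Lambda_0(v)$ at the point $\xi_v$ given by $v=2s|\xi_v|^{2s-2}\xi_v$. By homogeneity and strict convexity,
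\begin{equation}\label{breg}
\sigma_v(\eta):=|\xi_v+\eta|^{2s}-|\xi_v|^{2s}-v\cdot\eta\asymp|\eta|^2(|\xi_v|+|\eta|)^{2s-2},
\end{equation}
uniformly in $v$ and in $s\in[s_0,1]$. Thus Lemma \ref{cc} applies to
\[
\I_v(u):=\E_0(u)-v\cdot\PP_0(u)-\Lambda_0(v)\|u\|_2^2=\I_{\sigma_v}(e^{-i\xi_v\cdot x}u).
\]
In particular, $\mathcal M_v$ is nonempty and compact, and in \eqref{TW} we have
\begin{equation}\label{ell}
|\xi|^{2s}-v\cdot\xi+\omega\ge c(1+|\xi|^{2s}).
\end{equation}
A nonzero $Q\in H^s$ solves \eqref{TW} for at most one pair $(v,\omega)$, because $\hat Q$ cannot be supported in a hyperplane.

\begin{lem}\label{decay}
Under \eqref{ell}, the operator $G_{v,\omega}=(|D|^{2s}-v\cdot D+\omega)^{-1}$ is bounded from $\Y$ to $\Y^1$ and depends smoothly on $(v,\omega)$. If $Q\in\mathcal M_v$, then $Q,\nabla Q\in\Y^1$, and $G_{v,\omega}f'(Q)$ is compact on $\Y$.
\end{lem}
\begin{proof}
Near $\xi=0$, the symbol of $G_{v,\omega}$ is $(\omega-v\cdot\xi)^{-1}$ plus a function whose derivatives of order $j$ are $O(|\xi|^{2s-j})$. At infinity it is a symbol of order $-2s$. By a dyadic decomposition, its kernel $G$ satisfies
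\[
|\nabla^jG(x)|\le C|x|^{-N-j}\min\{|x|^{2s},|x|^{-2s}\}\qquad(j=0,1).
\]
Since $2s>1$, the operator maps $\Y$ to $\Y^1$. Smoothness in $(v,\omega)$ follows from the resolvent identity.

The usual subcritical iteration in $Q=G*f(Q)$ shows that $Q$ is continuous and tends to zero at infinity. Split $g|Q|^{p-1}$ into a compactly supported part and a uniformly small part $W$. Then $Q-G*(WQ)\in\Y$. The associated Neumann series converges both in $L^\infty$ and in $\Y$, so $Q\in\Y$. It follows that $Q\in\Y^1$ and $\nabla Q=G*\nabla f(Q)\in\Y^1$.

For compactness, we may approximate $f'(Q)$ uniformly by a multiplier with compact support. For $\varphi$ supported in a fixed ball,
$G*\varphi=G\int\varphi+O(\|\varphi\|_\infty|x|^{-1}\rho)$ at infinity. The Arzel\`a--Ascoli theorem completes the proof.
\end{proof}

Conditions $(R_1)$ and $(R_2)$ make sense for any $\I_\sigma$. They are stable under perturbations of the symbol.

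\begin{lem}\label{stab}
Let $\sigma_n\to\sigma$ locally uniformly, with the same constants in \eqref{symb}, and suppose that all the minimizers belong to $H^2$. Assume that the minimizer $Q$ of $\I_\sigma$ satisfies $(R_1)$ and $(R_2)$. Then $\I_{\sigma_n}$ satisfies $(R_1)$ and $(R_2)$ for large $n$. Moreover, if
\[
(\sigma_n(D)+\omega_n')u_n=f(u_n),\qquad\|u_n\|_2=1,\qquad u_n\to Q\mbox{ in }L^2\cap L^{p+1},\qquad\omega'_n\to\omega',
\]
then $u_n$ is a minimizer for large $n$.
\end{lem}
\begin{proof}
Test functions with compactly supported Fourier transform give $\limsup I(\sigma_n)\le I(\sigma)$. Minimizers $Q_n$ of $\I_{\sigma_n}$ are bounded in $H^{s_0}$. Choose $r_n\to\infty$ with $\sup_{|\eta|\le r_n}|\sigma_n-\sigma|\to0$. Removing the frequencies $|\eta|>r_n$ changes $Q_n$ by $o(1)$ in $L^2\cap L^{p+1}$, and produces a minimizing sequence for $\I_\sigma$. Thus $I(\sigma_n)\to I(\sigma)$ and, up to symmetries, $Q_n$ has the properties assumed for $u_n$.

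Let $\mathcal Z={\rm span}_\R\{iQ,\partial_jQ\}$. Suppose that $W_n\to f'(Q)$ in $L^{\frac{p+1}{p-1}}$ and that $y_n,y_n'\to Q$ in $L^2$. We claim that, for large $n$, the system
\[
(\sigma_n(D)+\omega'_n-W_n)h=\mu y_n,\qquad\langle h,y'_n\rangle=0,\qquad h\perp\mathcal Z
\]
has only the solution $(h,\mu)=0$. Otherwise, normalize $\|h_n\|_{H^{s_0}}+|\mu_n|=1$. The weak limits solve the limiting system, so they vanish by $(R_2)$. Then $\langle W_nh_n,h_n\rangle\to0$ by local compactness. Testing with $h_n$ gives $\|h_n\|_{H^{s_0}}\to0$, a contradiction.

With $W_n=f'(Q_n)$, the claim shows that the solution space in $(R_2)$ has dimension at most $N+1$. This proves $(R_2)$. By small changes of phase and translations, we can arrange that $u_n,Q_n\perp\mathcal Z$. We apply the claim to $h=u_n-Q_n$, with $W_n=\int_0^1f'(Q_n+\tau h)\,d\tau$ and $y_n'=\frac12(u_n+Q_n)$. This gives $u_n=Q_n$, which proves the last assertion and $(R_1)$.
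\end{proof}

\begin{lem}\label{branch}
The set of regular velocities is open, and $v\mapsto P$ is a diffeomorphism of it onto $\mathcal R$, with inverse $\nabla E$. Locally on $\mathcal R$, the map $P\mapsto(Q_P,v,\omega)\in\Y^1\times\R^N\times\R$ is of class $C^{1,1}$. Set $\zeta_0=Q_P$ and $\zeta_j=\partial_{P_j}Q_P$. Then, for $j\ge1$,
\begin{equation}\label{zeta}
\langle Q_P,\zeta_j\rangle=0,\qquad\langle DQ_P,\zeta_j\rangle=\tfrac12e_j,\qquad\LL\zeta_j=\partial_{P_j}v\cdot DQ_P-(\partial_{P_j}\omega)\,Q_P .
\end{equation}
Moreover, locally uniformly in $P$,
\begin{equation}\label{coer}
\langle\LL h,h\rangle\ge c\|h\|^2_{H^s}-C\langle h,Q_P\rangle^2-C\sum_{j=0}^N\langle ih,\zeta_j\rangle^2 .
\end{equation}
\end{lem}
\begin{proof}
Since $S$ preserves $\E_0$ and $\PP_0$, condition $(R_1)$ gives $SQ=e^{i\vartheta}Q(\cdot-r)$. Then $e^{i\vartheta/2}Q(\cdot-r/2)$ is symmetric, and we rename it $Q$. On the symmetric functions in $\Y$, consider the map
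\[
(\phi,\omega;v)\mapsto\big(\phi-G_{v,\omega}f(\phi),\ \|\phi\|_2^2-1\big).
\]
By $(R_3)$, $f:\Y\to\Y$ is of class $C^{1,1}$ near $Q$. By Lemma \ref{decay}, the derivative of the map in $(\phi,\omega)$ is Fredholm of index zero. It is injective by $(R_2)$, since $S$ changes the sign of $iQ$ and $\partial_jQ$. The implicit function theorem gives a $C^{1,1}$ branch in $\Y$, and hence in $\Y^1$. By Lemma \ref{stab}, the branch consists of minimizers satisfying $(R_1)$ and $(R_2)$. Condition $(R_3)$ is open in $\Y$.

By minimality, $\LL\ge0$ on $Q^\perp$, and its null directions there are those in $(R_2)$. Let $h=e\cdot\partial_vQ$ with $e\neq0$. Then $h\perp Q$ and $\LL h=e\cdot DQ-(e\cdot\partial_v\omega)Q\ne0$. Therefore $e\cdot(\partial_vP)e=2\langle\LL h,h\rangle>0$, and $v\mapsto P$ is a local diffeomorphism.

A minimizer for $\Lambda(v)$ with momentum $P$ attains $E(P)$. Consequently, every minimizer for $E(P)$ attains $\Lambda(v)$, and so $P$ determines $v$. Differentiating the energy, the mass, the momentum and \eqref{TW} along the branch gives $\nabla E=v$ and \eqref{zeta}.

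By \eqref{zeta}, no nonzero element $h$ of ${\rm span}_\R\{iQ,\partial_kQ\}$ satisfies all the conditions $\langle ih,\zeta_j\rangle=0$. By \eqref{ell}, $\LL$ is a compact perturbation of a coercive form. These two facts give \eqref{coer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
$(i)$ Let $v=0$. We have $[|u|]_0\le[u]_0$, with equality only if $u$ has constant phase. Hence a minimizer is, up to phase, a nonnegative solution of \eqref{TW} for which $L_+=|D|^{2s}+\omega-pgQ^{p-1}$ has Morse index one. By \cite[Proposition 3.1, Theorems 3 and 4]{FLS}, for each $\omega>0$ such a solution is unique up to translation, it is comparable to $\rho$, and $\ker L_+={\rm span}\{\partial_jQ\}$.

Its mass is proportional to $\omega^{\frac2{p-1}-\frac N{2s}}$, and the exponent is positive. This gives $(R_1)$ and $(R_3)$. We also have $L_+\partial_\omega Q=-Q$ and $\langle\partial_\omega Q,Q\rangle>0$, while $\ker(|D|^{2s}+\omega-gQ^{p-1})=\R Q$ by the Perron--Frobenius theorem. This gives $(R_2)$. By Lemma \ref{branch} and rotation invariance, $\nabla^2E(0)$ is a positive multiple of the identity.

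$(ii)$ and $(iii)$. Now $(R_3)$ holds because $p\ge2$. For the symbol $|\eta|^2$, the positive solution is unique and $\ker L_+={\rm span}\{\partial_jQ\}$ \cite{Kw,W}. As above, $(R_1)$ and $(R_2)$ follow. By a linear change of variables, they hold for every positive definite quadratic symbol. Put
\[
\lambda=\max\{1,|\xi_v|\}^{\frac{2-2s}{2-\alpha}},\qquad\tilde\sigma(\eta)=\lambda^{-\alpha}\sigma_v(\lambda\eta).
\]
The substitution $u=e^{i\xi_v\cdot x}\lambda^{N/2}\tilde u(\lambda x)$ gives $\I_v(u)=\lambda^\alpha\I_{\tilde\sigma}(\tilde u)$. For $|\xi_v|\ge1$, \eqref{breg} becomes
\[
\tilde\sigma(\eta)\asymp|\eta|^2\big(1+\lambda|\eta|/|\xi_v|\big)^{2s-2}.
\]
Since $\alpha<2s_0$, the ratio $\lambda/|\xi_v|$ is at most one, and it tends to zero as $|\xi_v|\to\infty$, uniformly in $s\in[s_0,1]$. Thus all the symbols $\tilde\sigma$ satisfy \eqref{symb} with the same constants.

If $|\xi_v|\to\infty$ and $\xi_v/|\xi_v|\to e$, Taylor's formula gives
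\[
\tilde\sigma(\eta)\to s\big(|\eta|^2+(2s-2)(e\cdot\eta)^2\big),
\]
which is positive definite because $s>\frac12$. If $s\to1$, then $\tilde\sigma(\eta)\to|\eta|^2$, whether $\xi_v$ stays bounded or not. By Lemma \ref{stab}, all large velocities are regular, and all velocities are regular if $s$ is close to $1$.

By $(R_1)$, the map $v\mapsto P$ commutes with $O(N)$, so $P$ is parallel to $v$. The rescaled minimizers are bounded in $H^{s_0}$, so $P=\xi_v+O(\lambda)=(1+o(1))\xi_v$ as $|v|\to\infty$. The statements on $\mathcal R$ follow by continuity. The asymptotics of $\nabla E$ follow from $\nabla E(P)=2s|\xi_v|^{2s-2}\xi_v$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

In this section $V=0$, $\nu=|v_0|$ and $\gamma=\min\{\frac14,s-\frac12\}$. The number $I=\Lambda(v)-\Lambda_0(v)<0$ is the same for all $v$ with $|v|=\nu$. The main point of the next lemma is that the bounds \eqref{out1} and \eqref{out2} are linear in $\delta$.

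\begin{lem}\label{core}
Let $\|u\|_2=1$, $\|u\|_\e\le C$, $|v|=\nu$ and $\e^\gamma\le\delta\le1$. Suppose that
\[
\E(u)-v\cdot\PP(u)\le\Lambda(v)+\delta .
\]
Then there are a grid and a cube in it, with centre $x_0$, such that
\begin{equation}\label{out1}
\sum_{k\ne0}\|u^{(k)}\|^2_{H^s}\le C\delta,\qquad\I_v(u^{(0)})\le I+C\delta .
\end{equation}
For the ball $\Omega=\{|x-x_0|<2N\ell\}$ we have
\begin{equation}\label{out2}
\int_{\Omega^c}|u|^2+\iint_{(\Omega\times\Omega)^c}\big(K|\Delta u|^2+|z||J[u]|\big)\le C\delta .
\end{equation}
Moreover, $|\J(u)-v|\le C\delta^{1-\frac1{2s}}$.
\end{lem}
\begin{proof}
The layer occupies a fraction $O(\e^{1/4})$ of the space. Averaging over translations, we find a grid such that the integral of $|u|^{p+1}$ over the layer is $O(\e^{1/4})$. By Lemma \ref{loc},
\begin{equation}\label{split}
\sum_k\I_v(u^{(k)})\le\E(u)-v\cdot\PP(u)-\Lambda_0(v)+C\e^{1/4}\le I+C\delta .
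\end{equation}
Let $\mu_k=\|u^{(k)}\|_2^2$, and label the cubes so that $\mu_0$ is the largest. Since $\sum\mu_k=1$, \eqref{sub} shows that the left side of \eqref{split} is at least $I\mu_0^{(p-1)/2}$. Hence $1-\mu_0\le C\delta$.

As $\I_v(u^{(0)})\ge I$, we also have $\sum_{k\ne0}\I_v(u^{(k)})\le C\delta$. By \eqref{GN} and $2s>1$,
\[
\I_v(u^{(k)})\ge c\|u^{(k)}\|_{H^s}^2-C\mu_k .
\]
These inequalities give \eqref{out1}.

By \eqref{out1} and Lemma \ref{loc}, the function $u'=\sum_{k\ne0}\chi_k^2u$ satisfies $\|u'\|_\e^2\le C\delta$. If $(x,y)\notin\Omega\times\Omega$, then either $u=u'$ at both points, or $|z|\ge\ell$. Pairs of the first kind contribute $O(\delta)$ to \eqref{out2}, by Lemma \ref{cur}. Pairs of the second kind contribute $O(\ell^{1-2s})=O(\e^\gamma)$.

The first inequality in \eqref{split} also shows that $\E-v\cdot\PP\ge\Lambda(v)-C\e^{1/4}$ on bounded sets of functions of unit mass. We apply this to $e^{i\xi\cdot x}u$ with $|\xi|=\delta^{1/(2s)}$. Lemma \ref{cur} with $b=-\xi\cdot z$ gives
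\[
-C\e^{1/4}\le\delta+\xi\cdot(\J(u)-v)+C|\xi|^{2s}.
\]
Since the direction of $\xi$ is arbitrary, the last claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $P_0=\PP_0(Q)$. Comparing $Q$ with its rotations shows that $P_0=mv_0$ with $m\ge0$. Testing with real functions gives $\Lambda(v_0)\le\Lambda(0)$. If $m=0$, then $Q$ would therefore attain $\Lambda(0)$ and solve \eqref{TW} with two different velocities. Hence $m>0$.

Let $r\in(0,1)$ be a small number, to be chosen independently of $\e$. Let $\chi(x)=\vartheta(|x|/r)x$, where $\vartheta$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. The fields
\[
X_{jk}(x)=\vartheta(|x|/r)(x_je_k-x_ke_j)
\]
are divergence free. We define
\begin{gather*}
P(t)=\PP(u(t)),\qquad q(t)=q_0+\int_0^t\J(u),\\
Z(t)=\int\chi(\e x-q(t))|u|^2,\qquad L_{jk}(t)=\PP^{X_{jk}(\cdot-q(t))}(u(t)).
\end{gather*}
These functions are of class $C^1$, and $|\dot q|\le C$. By \eqref{en}, Lemma \ref{exp}-$(i)$ and Lemma \ref{decay}, there are numbers $\kappa=\kappa_\e\to0$ with $\kappa\ge\e^\gamma$ and
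\[
\E(u(t))\le\E_0(Q)+\kappa,\qquad|P(0)-P_0|+|Z(0)|+|L(0)|\le\kappa .
\]
Put
\[
\delta(t)=\kappa+\nu\big||P(t)|-|P_0|\big|,\qquad v(t)=\nu P(t)/|P(t)| .
\]
Since $\E_0(Q)=\Lambda(v_0)+\nu|P_0|$, we have $\E(u)-v\cdot P\le\Lambda(v)+\delta$.

Fix a small $\delta_0>0$. We work on the maximal subinterval of $[0,T]$ starting at $0$ on which
\begin{equation}\label{boot}
\delta(t)<\delta_0,\qquad\int_{|\e x-q(t)|<r/2}|u|^2>\frac12 .
\end{equation}
There $P(t)\neq0$, and Lemma \ref{core} applies at each time. Let $d=|\e x_0-q|$. By \eqref{out2} and \eqref{boot}, the set $\e\Omega$ lies in the ball of radius $r$ about $q$. Below, $C$ is independent of $r$, while $C_r$ and $O(\cdot)$ may depend on it.

We have $\chi(\e x-q)=\e x-q$ on $\Omega$, and $|\chi|+|X_{jk}|\le Cr$ everywhere. Hence \eqref{out1}, \eqref{out2} and Lemma \ref{loc} give
\begin{equation}\label{dL}
d\le C(|Z|+r\delta+\kappa),\qquad|L|\le C(d+r\delta+\kappa).
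\end{equation}

We now use Lemma \ref{bal}. By \eqref{out2}, every integral there may be restricted to $\Omega$ or to $\Omega\times\Omega$, at the cost of $O(\delta)$. By \eqref{bj}, on $\Omega\times\Omega$ we have
\[
b_{e_j}=(B(q)z)_j+O((d+\e^{1/2})|z|).
\]
Consequently,
\begin{equation}\label{ZP}
\dot Z=\J(u)-\dot q+O(\delta)=O(\delta),\qquad\dot P=B(q)\dot q+O(\delta+d).
\end{equation}

Take $X=X_{jk}(\cdot-q)$ in \eqref{momentum}. On $\Omega\times\Omega$ the first integrand vanishes, because $X$ is a rigid rotation on $\e\Omega$. On the same set $|b_X|\le C(d+\e^{1/2})|z|$. The dependence of $X$ on $q(t)$ contributes $-\PP^{\dot q\cdot\nabla X}(u)$, and $\dot q\cdot\nabla X=\dot q_je_k-\dot q_ke_j$ on $\e\Omega$. By Lemma \ref{loc} and \eqref{out1}, we obtain
\[
\dot L_{jk}=P_j\dot q_k-P_k\dot q_j+O(\delta+d).
\]
Since $B$ is antisymmetric, this and \eqref{ZP} give the key cancellation
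\[
\frac d{dt}\Big(|P|^2-\sum_{j,k}B_{jk}(q)L_{jk}\Big)=O(\delta+d+|L|)=O(\delta+|Z|).
\]
Integrating, and using \eqref{dL} and \eqref{ZP}, we find
\[
|Z(t)|\le\kappa+C_r\int_0^t\delta,\qquad
\delta(t)\le C\big(\kappa+|Z(t)|+r\delta(t)\big)+C_r\int_0^t(\delta+|Z|).
\]
We choose $r$ so that $Cr\le\frac12$. Gronwall's lemma and \eqref{dL} then give $\delta+|Z|+d\le C_T\kappa$. For small $\e$, this improves both inequalities in \eqref{boot}. They therefore hold on all of $[0,T]$.

By Lemma \ref{core} and \eqref{ZP}, uniformly on $[0,T]$,
\[
\dot q=v+o(1)=P/m+o(1),\qquad\dot P=B(q)\dot q+o(1).
\]
Hence $q\to q_c$, $\e x_0\to q_c$ and $v\to\dot q_c$ uniformly.

By \eqref{out1}, Lemma \ref{cc} and rotation invariance, there are $Q'\in\mathcal M_{\dot q_c(t)}$ and $x'\in\R^N$ such that $\|u^{(0)}-Q'(\cdot-x')\|_2\to0$ uniformly in $t$. The profiles $Q'$ lie in a fixed compact subset of $L^2$. Thus $|x'-x_0|\le C\ell$ and $A(\e x')-A(\e x_0)\to0$. Finally, $\|u-e^{iA(\e x_0)\cdot x}u^{(0)}\|_2\to0$. After a change in the phase of $Q'$, we obtain $\|u-\T_{\e x'}Q'\|_2\to0$ uniformly in $t$.
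\end{proof}

\section{Proof of Theorem \ref{T2}}

Let $P(t)=\PP(u(t))$ again. By \eqref{momentum} and Lemma \ref{cur}, $|\dot P|\le C$. Write $(q_0,P_0)=(q_c(0),P_c(0))$. By Lemma \ref{exp}-$(ii)$ and \eqref{en},
\begin{equation}\label{init}
P(0)=P_0+O(\e^2),\qquad\E(u(t))\le E(P_0)+V(q_0)+C\e^2 .
\end{equation}
From now on $Q,v,\omega,\zeta_j$ are evaluated at $P(t)$, with a continuous choice of sign. We decompose
\begin{equation}\label{dec}
u=e^{i\theta}\T_q\phi,\qquad\phi=Q+w,\qquad\langle i\phi,\zeta_j\rangle=0\quad(j=0,\dots,N).
\end{equation}
Symmetric functions satisfy $\langle i\zeta,\zeta'\rangle=0$. Hence \eqref{dec} means that $\langle iw,\zeta_j\rangle=0$, and it holds at $t=0$ with $\theta=0$ and $q=q_0$.

To continue the decomposition in time, we use the identity
\begin{equation}\label{shift}
e^{iA(q)\cdot r}\T_q^{-1}\T_{q+\e r}\zeta(x)=e^{i(A(q+\e r)-A(q))\cdot(x-r)}\zeta(x-r).
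\end{equation}
It shows that the Jacobian of the conditions in \eqref{dec}, with respect to the phase and to $r$, has rows $(\langle\phi,\zeta_j\rangle,-\langle\phi,D\zeta_j\rangle)+O(\e)$. By \eqref{zeta}, this matrix is invertible if $\|w\|_2$ is small. The implicit function theorem therefore gives locally Lipschitz functions $\theta(t)$ and $q(t)$, as long as
\begin{equation}\label{boot2}
\|w(t)\|_2+|P(t)-P_c(t)|<\delta_0 .
\end{equation}
Here $\delta_0>0$ is small and independent of $\e$. We assume \eqref{boot2} in the next three lemmas, and we put
\[
a(x)=A(q+\e x)-A(q),\qquad\delta(t)=\e^2+\|w\|_a^2 .
\]
Note that $\|u\|_\e=\|\phi\|_a$ and $P=\PP_a(\phi)$, and that $J[u]$ is a translate of $J_a[\phi]$. In particular, $\delta\le C$.

\begin{lem}\label{mod}
We have $\dot q=\nabla E(P)+O(\delta)$.
\end{lem}
\begin{proof}
We expand the identities $\|\phi\|_2=\|Q\|_2$ and $\PP_a(\phi)=\PP_0(Q)$. By Lemmas \ref{loc} and \ref{exp},
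\begin{equation}\label{constr}
\langle w,Q\rangle=-\tfrac12\|w\|_2^2,\qquad\langle w,DQ\rangle=O(\delta).
\end{equation}
By \eqref{zeta}, it follows that $\langle w,\LL\zeta_j\rangle=O(\delta)$ for $j\ge1$.

The function $\phi$ solves
\[
i\e\partial_t\phi=(H_a-v\cdot D+\omega+W)\phi-f_n(\phi)-(\dot q-v)\cdot D\phi+\lambda\phi,
\]
where
\[
W(x)=V(q+\e x)-V(q)+\e x\cdot\tfrac d{dt}A(q),\qquad\lambda=\e\dot\theta-\dot q\cdot A(q)+V(q)-\omega .
\]
Let $\mathcal N=f_n(Q+w)-f(Q)-f'(Q)w$. We claim that
\[
\rho|\mathcal N|\le C(|w|^2+|w|^{p+1}).
\]
Indeed, $f_n(Q+w)\neq f(Q+w)$ only where $|w|\ge1$, and there the bound is clear. Elsewhere, for $p\ge2$ it is Taylor's formula. For $p<2$ it follows from $|\mathcal N|\le C|Q|^{p-2}|w|^2$ and $(R_3)$. Hence $\langle\mathcal N,\zeta_j\rangle=O(\delta)$.

We test the equation with $\zeta_j$. Since $\dot\zeta_j$ is symmetric and bounded in $L^2$, \eqref{dec} gives
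\[
\langle i\e\partial_t\phi,\zeta_j\rangle=-\e\langle iw,\dot\zeta_j\rangle=O(\delta).
\]
By Lemma \ref{exp}-$(i)$ and $(ii)$,
\[
|\langle\phi,(H_a-H_0+W)\zeta_j\rangle|\le C(1+|\dot q|)(\e^2+\e\|w\|_2).
\]
Using \eqref{TW}, we arrive at
\[
(\dot q-v)\cdot\langle\phi,D\zeta_j\rangle-\lambda\langle\phi,\zeta_j\rangle=\langle w,\LL\zeta_j\rangle+O(\delta+\e|\dot q-v|).
\]
For $j=0$ this gives $|\lambda|\le C(|\dot q-v|+\|w\|_2+\delta)$. For $j\ge1$ it gives, by \eqref{zeta},
\[
|\dot q-v|\le C\delta+C(\e+\|w\|_2)|\dot q-v|+C\|w\|_2|\lambda| .
\]
Since $\e$ and $\delta_0$ are small, the lemma follows.
\end{proof}

Let $\chi$ be as in Section 5, with $r=1$, and let $\mu(x)=|x|^2/(1+|x|^2)$. We introduce
\[
Z=\int\chi(\e x)|\phi|^2,\qquad M=\int\mu(\e x)|\phi|^2,\qquad\tilde P=P-B(q)Z .
\]
If $\varphi\in C_b^2$ and $\varphi(0)=0$, then $|\varphi|\le C\mu^{1/2}$. Also $\int\mu(\e x)|w|^2\le2M+C\e^2$. Hence Lemma \ref{exp} gives
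\begin{equation}\label{moment}
\Big|\int\varphi(\e x)|\phi|^2\Big|\le C\e^2+C\|w\|_2\min\big\{\|w\|_2,\ \e+M^{1/2}\big\}.
\end{equation}
In particular, $|Z|+M\le C\delta$, and $\tilde P$ stays in a compact subset of $\mathcal R$.

\begin{lem}\label{force}
We have $\dot M=O(\delta)$ and
\[
\dot q=\nabla E(\tilde P)+O(\delta),\qquad\frac{d\tilde P}{dt}=-\nabla V(q)+B(q)\dot q+O(\delta).
\]
\end{lem}
\begin{proof}
The equation for $\dot q$ follows from Lemma \ref{mod}. Let $\varphi$ have bounded derivatives of orders $1,2,3$. Then
\[
\frac{\varphi(\e x)-\varphi(\e y)}\e-z\cdot\nabla\varphi(0)=z\cdot\int_0^1\big(\nabla\varphi(\e y+\tau\e z)-\nabla\varphi(0)\big)\,d\tau
\]
satisfies the assumptions of Lemma \ref{exp}-$(iii)$, with $G=\nabla^2\varphi(0)$. By \eqref{bj}, the same is true of $b_{e_j}-(B(q)z)_j$ in coordinates centred at $q/\e$, with a suitable $G$. Therefore Lemma \ref{bal} and \eqref{moment} give
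\[
\dot M=O(\delta),\qquad\dot Z=\J(u)-\dot q+O(\delta),\qquad\dot P=-\nabla V(q)+B(q)\J(u)+O(\delta).
\]
The term $\J(u)$ cancels in the derivative of $\tilde P$, and $Z=O(\delta)$.
\end{proof}

\begin{lem}\label{energy}
We have $c\|w\|_a^2\le\E(u)-E(P)-\int V_\e|u|^2+C\e^2$.
\end{lem}
\begin{proof}
Let $\mathcal S_a(\phi)=[\phi]_a^2-v\cdot\PP_a(\phi)+\omega\|\phi\|_2^2-2\int F(\phi)$. Since $\PP_a(\phi)=P$ and $\|\phi\|_2=1$,
\[
\E(u)-E(P)-\int V_\e|u|^2=\mathcal S_a(Q+w)-\mathcal S_0(Q).
\]
By \eqref{TW} and Lemma \ref{exp}, the terms of order zero and one in $w$ are $O(\e^2+\e\|w\|_2)$. The Taylor remainder of $\int F$ beyond order two is bounded by $C\int|w|^{p+1}$, plus $C\int|w|^3$ if $p>2$. Since $\|w\|_a\le C$ and $\|w\|_2<\delta_0$, interpolation bounds it by $C\delta_0^{\tau}\|w\|_a^2$ for some $\tau>0$.

The quadratic term is
\[
[w]_a^2-v\cdot\PP_a(w)+\omega\|w\|_2^2-\langle f'(Q)w,w\rangle .
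\]
We apply Lemma \ref{loc} with a grid such that $x_0=0$, so that $w^{(0)}=\chi_0w$. By \eqref{ell} and the decay of $Q$, the quadratic term is at least
\[
\langle\LL w^{(0)},w^{(0)}\rangle+c\sum_{k\ne0}\|w^{(k)}\|_{H^s}^2-o(1)\|w\|_a^2\qquad\mbox{as }\e\to0 .
\]
By \eqref{dec} and \eqref{constr}, the scalar products $\langle iw^{(0)},\zeta_j\rangle$ and $\langle w^{(0)},Q\rangle$ are bounded by $(o(1)+\delta_0)\|w\|_2$. Hence \eqref{coer} bounds the quadratic term below by $c\|w\|_a^2$, which absorbs the other terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $h(t)=E(\tilde P)+V(q)$. By Lemma \ref{force} and the antisymmetry of $B$, we have $\dot h=O(\delta)$. At $t=0$, both $M$ and $h-E(P_0)-V(q_0)$ are $O(\e^2)$.

We apply \eqref{moment} to $\chi$ and to $V(q+\cdot)-V(q)$. Together with Lemma \ref{energy} and \eqref{init}, this gives
\[
c\|w\|_a^2\le C\e^2+|h(t)-h(0)|+C\|w\|_2(\e+M^{1/2}).
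\]
By Young's inequality and $\dot M=O(\delta)$, we obtain
\[
\delta(t)\le C\e^2+C\int_0^t\delta .
\]
Thus $\delta(t)\le C\e^2e^{Ct}$.

The vector field in \eqref{law} is Lipschitz near the classical trajectory, uniformly in time. Lemma \ref{force} and Gronwall's lemma therefore yield
\[
\delta(t)+|q(t)-q_c(t)|+|P(t)-P_c(t)|\le C_1\e^2e^{C_1t}.
\]
It follows that \eqref{boot2} persists for all $t<T$ with $C_1\e e^{C_1t}\le1$.

For such $t$, write $q_c=q+\e r$, so that $|r|\le C_1\e e^{C_1t}\le1$. Recall that $Q,\nabla Q\in\Y^1$. By \eqref{shift}, \eqref{mom} and the last inequality of Lemma \ref{loc},
\[
\|\T_qQ_P-e^{iA(q)\cdot r}\T_{q_c}Q_{P_c}\|_\e\le C(|r|+|P-P_c|).
\]
Together with $\|w\|_a\le\delta^{1/2}$, this is the required estimate. For the remaining $t$ the estimate holds after enlarging $C$, because its left side is bounded.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
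$(a)$ We indicate the dependence on $g$ by a subscript, and we put $\lambda=g^{1/(2s-\alpha)}$. By scaling, $E_g(P)=\lambda^{2s}E_1(P/\lambda)$ and $\mathcal R_g=\lambda\mathcal R_1$. By Theorem \ref{T3}-$(i)$, there is a closed ball $\{|P|\le r\}\subset\mathcal R_1$ on which $E_1(P)-E_1(0)\asymp|P|^2$. The system \eqref{law} conserves $E_g(P)+V(q)$. Hence, as long as $|P_c|\le r\lambda$,
\[
|P_c(t)/\lambda|^2\le C\big(|P_0/\lambda|^2+\lambda^{-2s}\|V\|_\infty\big).
\]
For large $g$ the right side is less than $r^2/4$, so the trajectory never leaves this region.

Suppose now that $\mathcal R=\R^N$. Since $E(P)\ge\Lambda(e_1)+|P|$ and $V$ is bounded, $P_c$ is bounded.

$(b)$ By Theorem \ref{T3}-$(i)$, Theorem \ref{T2} applies on some interval $[0,T)$, and
\[
q_c(t)-q_0=-\frac{t^2}{2m_0}\nabla V(q_0)+o(t^2).
\]
Every solution of \eqref{naive} with the same data has $P(t)=-t\nabla V(q_0)+o(t)$. It therefore satisfies $|q(t)-q_0|=(1+o(1))|\nabla V(q_0)|^{2s-1}t^{2s}$.
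\end{proof}

\begin{remark}
Two questions remain open. First, outside the cases of Theorem \ref{T3} we do not know which velocities are regular, so Theorem \ref{T2} is conditional there. Theorem \ref{T1} is not affected by this. Second, our arguments do not cover $s\le\frac12$. For $s<\frac12$ one has $\Lambda(v)=-\infty$ for all $v\neq0$, so the travelling ground states used here do not exist.
\end{remark}

\end{document}
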